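\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Absolute continuity of fixed points of the lattice smoothing transform\\
and of Busemann functions of directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
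The lattice smoothing transform maps a positive field $Z$ on $\Z^d$ to the field
$\sum_i A_i(x)Z(x+r_i)$, where the weight vectors $A(x)$ are i.i.d. We prove that its translation invariant fixed points, and its integrable fixed points up to a scalar factor, have absolutely continuous finite-dimensional distributions. The weights need no regularity and may take only two values. Consequently, for the directed polymer in any dimension and any nonconstant i.i.d.\ environment with finite moments, the weak disorder martingale limit has a density, and so do the Busemann functions at every positive temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and objective}

Fix $d\ge1$, $D\ge2$, distinct points $r_1,\dots,r_D\in\Z^d$, and a random vector $A=(A_1,\dots,A_D)$ with strictly positive entries. Given independent copies $A(x)$, $x\in\Z^d$, of $A$, define an infinite nonnegative random matrix $\mathbf A$ by
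\[
(\mathbf Az)(x)=\sum_{i=1}^D A_i(x)\,z(x+r_i),\qquad z\in(0,\infty)^{\Z^d}.
\]
Write $[z]=z/z(0)$. A positive random field $Z$, taken independent of $\mathbf A$, is called a \emph{fixed point}, respectively a \emph{projective fixed point}, if
\begin{equation}\label{fixed}
Z\overset{\mathcal L}{=}\mathbf AZ,\qquad\text{respectively}\qquad [Z]\overset{\mathcal L}{=}[\mathbf AZ].
\end{equation}

Fixed points are the equilibria of a discrete-time version of the smoothing process of Holley and Liggett \cite{HL}. Replacing the variables $Z(x+r_i)$ by independent ones, that is, replacing the lattice by a tree, gives the usual smoothing transform \cite{DL}; see \cite{BDGM,Ment} for matrix weights. On trees, absolute continuity was proved by Liu \cite{Liu} for nonnegative weights, by Damek and Mentemeier \cite{DM} for complex weights, by Leckey \cite{Leckey} for invertible matrices, and by Mei and Liu \cite{ML} for nonnegative matrices; see also \cite{DGK}. The paper \cite{ML} is our starting point. These proofs rest on a functional equation for the characteristic function, which comes from the independence of subtrees and has no finite-dimensional counterpart on the lattice.

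The lattice equation is that of the directed polymer in a random environment \cite{Comets}. There $A_i=p_i\xi$, where $(p_i)$ is a probability vector and $\log\xi$ is the environment multiplied by the inverse temperature. In weak disorder, the limit $W$ of the partition function martingale \cite{Bolt} yields a fixed point, whose upper tail was determined by Junk and Lacoin \cite{JL}. In strong disorder, and so always for $d\le2$, the martingale tends to zero and the natural objects are the projective fixed points. They are known as stationary polymers, or Busemann functions. They were constructed by Janjigian and Rassoul-Agha \cite{JR,JR2} in the plane and by Groathouse, Janjigian and Rassoul-Agha \cite{GJR} in general. Their laws are explicit in the solvable planar models \cite{Sep,CN}. For general weights the construction says little about these laws, as Bates, Fan and Sepp\"al\"ainen \cite{BFS} point out.

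If $\xi$ has a density, absolute continuity is immediate from \eqref{fixed}. For discrete weights we know of no earlier result on the lattice, and the answer is not obvious: when $\Z^d$ is replaced by a finite torus, projective fixed points are Furstenberg measures and can be singular (Example \ref{ex1}). Our objective is to prove absolute continuity, without any regularity of the weights, for:
\begin{enumerate}
\item[(a)] fixed points, and hence $W$ in the whole weak disorder phase;
\item[(b)] projective fixed points, and hence Busemann functions in every dimension and at every positive temperature. No curvature or differentiability of the free energy is assumed.
\end{enumerate}

\subsection{Statements of the main results}

\subsubsection{Notation and conditions}

We write $\N=\{0,1,\dots\}$, $|\cdot|$ for the $L^1$ norm, and $e_1,\dots,e_D$ for the standard basis of $\R^D$.

\begin{condition}\label{C1}
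$\E|\log A_i|^p<\infty$ for all $i$ and all $p\ge1$.
\end{condition}

\begin{condition}\label{C2}
Some affine function on $\R^d$ vanishes at $r_1,r_2$ and is strictly positive at $r_3,\dots,r_D$.
\end{condition}

This says that $[r_1,r_2]$ is an edge of the convex hull of the $r_i$ and contains no other $r_i$. After relabelling, it holds whenever the $r_i$ are in convex position. It therefore holds in every dimension for both standard models, the simple random walk and the directed walk on $\Z^{d+1}$.

\begin{condition}\label{C3}
For an independent copy $A'$ of $A$, we have $\P[A_1>A_1'\text{ and }A_i\ge A_i'\text{ for all }i]>0$.
\end{condition}

This holds for site weights $A_i=p_i\xi$ with $\xi$ nonconstant, and for independent edge weights with $A_1$ nonconstant.

\subsubsection{Absolute continuity of fixed points}

A fixed point is \emph{translation invariant} if $Z(\cdot+x)\overset{\mathcal L}{=}Z$ for all $x$. A projective fixed point is translation invariant if $[Z(\cdot+x)]\overset{\mathcal L}{=}[Z]$ for all $x$, and \emph{integrable} if $\E|\log(Z(x)/Z(0))|<\infty$ for all $x$.

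\begin{theorem}[Absolute continuity]\label{main}
Assume Conditions \ref{C1}--\ref{C3}, and let $\Lambda\subset\Z^d$ be finite.
\begin{enumerate}
\item If $Z$ is a translation invariant fixed point, then $(Z(x))_{x\in\Lambda}$ has a density on $\R^\Lambda$.
\item If $Z$ is a translation invariant integrable projective fixed point and $0\notin\Lambda$, then $(Z(x)/Z(0))_{x\in\Lambda}$ has a density on $\R^\Lambda$.
\end{enumerate}
\end{theorem}

We deduce this from a result which needs no stationarity. A point $v=(n,x)\in\Z^{1+d}$ is called a \emph{site} of \emph{level} $n$. Put $s_i=(1,r_i)$. For $\alpha\in\N^D$ we abbreviate $v+\sum_i\alpha_is_i$ to $v+\alpha$. Let $A(v)$, $v\in\Z^{1+d}$, be independent copies of $A$. A \emph{solution} is a random field $Z=e^u>0$ such that
\begin{equation}\label{eq}
Z(v)=\sum_{i=1}^D A_i(v)Z(v+s_i),\qquad v\in\Z^{1+d}.
\end{equation}
It is \emph{adapted} if, for each $N$, the weights at levels $<N$ are independent of the $\sigma$-field $\cF_N$ generated by the weights and the values of $Z$ at levels $\ge N$. It is \emph{projectively adapted} if this holds when, in the definition of $\cF_N$, the values of $Z$ are replaced by their ratios. For a site $o$ and $a\ge1$, put
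\[
\Delta_N(o,a)=\frac1N\max\big\{u(o+\alpha)-u(o+\alpha+te_i)-at:\ |\alpha|=N,\ 0\le t\le N,\ 1\le i\le D\big\}.
\]

\begin{condition}\label{C4}
For every site $o$, a.s.\ there is $a\ge1$ such that $\Delta_N(o,a)\to0$ as $N\to\infty$.
\end{condition}

\begin{theorem}[Nonstationary solutions]\label{general}
Assume Conditions \ref{C1}--\ref{C3}. Let $Z$ be a solution satisfying Condition \ref{C4}, let $\Lambda$ be a finite set of sites of one level, and let $v_0\in\Lambda$. If $Z$ is adapted, then $(Z(v))_{v\in\Lambda}$ has a density. If $Z$ is projectively adapted, then $(Z(v)/Z(v_0))_{v\in\Lambda\setminus\{v_0\}}$ has a density.
\end{theorem}

\subsubsection{Directed polymers}

Suppose that $A_i(v)=p_i\xi(v)$ with $\E\xi=1$, and let $S$ be the walk making the step $r_i$ with probability $p_i$. Put
\[
W(x)=\lim_{n\to\infty}E_x\Big[\prod_{j=1}^n\xi(j,S_j)\Big],
\]
where $E_x$ averages over the walk started at $x$. \emph{Weak disorder} means that $W(0)>0$ a.s.

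For general $A$, a \emph{Busemann function} is a field $B(v,w)=u(v)-u(w)$ which is integrable and jointly stationary with the weights, and for which $e^u$ is a projectively adapted solution. These are the cocycles of \cite{JR,JR2,GJR}. If the $s_i$ generate a proper sublattice, as for the simple random walk, one first takes coordinates on that sublattice. Adaptedness is automatic for limits of ratios of partition functions whose endpoints recede to infinity.

\begin{corollary}\label{cor}
Assume Conditions \ref{C1}--\ref{C3}.
\begin{enumerate}
\item In weak disorder, $(W(x))_{x\in\Lambda}$ has a density for every finite $\Lambda\subset\Z^d$.
\item If $B$ is a Busemann function, then $B(v,w)$ has a density for all $v\ne w$. If $v_0,\dots,v_k$ are distinct sites of one level, then $(B(v_i,v_0))_{1\le i\le k}$ has a density on $\R^k$.
\end{enumerate}
\end{corollary}

We do not prove that these densities are bounded or smooth. Vanishing weights are not covered, nor are step sets such as $\{-1,0,1\}\subset\Z$, which violate Condition \ref{C2}.

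\subsection{Examples}

\begin{example}[Finite and infinite lattices]\label{ex1}
Let $d=1$, $(r_1,r_2)=(0,1)$ and $A=(p\xi,(1-p)\xi)$, where $\xi$ is uniform on $\{1,2\}$ and $|2p-1|<1/3$. On the torus $\Z/2\Z$, the matrix $\mathbf A$ acts on $t=\log(z(0)/z(1))$ by
\[
t\mapsto\log\frac{\xi(0)}{\xi(1)}+\log\frac{pe^t+1-p}{p+(1-p)e^t}.
\]
These are three contractions with Lipschitz constant $|2p-1|<1/3$, so the projective fixed point is carried by a Lebesgue null set. On $\Z$, with the same weights, Theorem \ref{main} gives a density.
\end{example}

\begin{example}[Zero temperature]
If $\xi=e^{\beta\eta}$ with $\eta$ a Bernoulli variable, Part 2 of Corollary \ref{cor} applies for every $0<\beta<\infty$. At $\beta=\infty$, limits of differences of passage times are integers, and the conclusion fails.
\end{example}

\begin{example}[Conservative weights]
If $\sum_iA_i=1$ a.s., then $Z\equiv1$ is a fixed point. Thus Condition \ref{C3} cannot be weakened to the requirement that $A$ be nonconstant.
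\end{example}

\subsection{The structure of the paper}

We show that the Littlewood--Paley pieces of the law are summable in $L^1$. At each scale we condition on most of the weights, so that what remains is almost a sum of independent terms. This scheme is borrowed from the work of Kittle \cite{K1,K2} and Kittle and Kogler \cite{KK} on self-similar and Furstenberg measures. The task here is to find enough such terms. At the scale $e^{-L}$, they come from about $L^{0.97}$ sites near the boundary of the cone of paths, each visited by the polymer with probability $e^{-L+o(L)}$.

Section \ref{s2} introduces the free energy and checks Condition \ref{C4} for fixed points. Section \ref{s3} proves two estimates on paths. The first will show that the chosen sites hardly interact, and the second that they move $(Z(x))_{x\in\Lambda}$ in all directions. Section \ref{s4} rules out arithmetic resonances. The theorems are proved in Section \ref{s5}. The Appendix contains the proof of Lemma \ref{free}.

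Conditions \ref{C1}--\ref{C3} are in force throughout, and $N$ is a large integer. The constants $c,C>0$, and those implicit in $O(\cdot)$, are deterministic and independent of $N$. We use the scales
\[
\rho=N^{0.01},\quad \ell=\lfloor N^{0.90}\rfloor,\quad \omega=N^{0.91},\quad m=\lfloor N^{0.92}\rfloor,\quad J=\lfloor N^{0.93}\rfloor .
\]

\section{Stationarity and Condition \ref{C4}}\label{s2}

\subsection{The free energy}

A path moves by the steps $s_i$. The step from $v$ to $v+s_i$ has weight $A_i(v)$, and the weight of a path is the product of the weights of its steps. Let $P(v,w)$ be the total weight of the paths from $v$ to $w$. Let $P_\alpha(v)$ be the total weight of the paths from $v$ which use each step $s_i$ exactly $\alpha_i$ times. Iterating \eqref{eq} gives
\begin{equation}\label{iter}
Z(v)=\sum_{|\alpha|=n}P_\alpha(v)Z(v+\alpha).
\end{equation}
A vector $v\in\N^D$ will also denote the site $0+v$, whose level is $|v|$. Different vectors may denote the same site.

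\begin{lemma}\label{free}
There are a continuous, concave, positively homogeneous function $g$ on $\R_+^D$ and a constant $C_0\ge0$ with the following properties.
\begin{enumerate}
\item We have $g(e_i)=\E\log A_i$, and for $\alpha\in\N^D\setminus\{0\}$ and integers $t\ge1$,
\begin{equation}\label{steep}
g(\alpha+te_i)-g(\alpha)\ge t\Big(\log\frac{|\alpha|}{\alpha_i+t}-C_0\Big).
\end{equation}
\item For every $p$ we have $\P[\cE_N^c]=O(N^{-p})$, where
\[
\cE_N=\big\{|\log P_\alpha(v)-g(\alpha)|\le|\alpha|^{3/4}+\rho\ \text{ for all }v,\alpha\in\N^D\text{ with }|v|+|\alpha|\le2N\big\}.
\]
\end{enumerate}
\end{lemma}

By concavity and homogeneity, $g$ is superadditive, and it is Lipschitz on each cone $\{\min_i\alpha_i\ge c|\alpha|\}$. The analogous statement holds for its restriction to $\R_+e_1+\R_+e_2$.

For a solution $Z=e^u$, put
\[
\Psi(v,\alpha)=g(\alpha)+u(v+\alpha)-u(v).
\]
The sum \eqref{iter} has at most $(n+1)^D$ terms. Hence, on $\cE_N$,
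\begin{equation}\label{var}
-n^{3/4}-2\rho\le\max_{|\alpha|=n}\Psi(v,\alpha)\le n^{3/4}+\rho,\qquad v\in\N^D,\ |v|+n\le2N.
\end{equation}

\subsection{Fixed points satisfy Condition \ref{C4}}

The next statement is a form of the shape theorem for cocycles; compare \cite{JR,JNR}.

\begin{proposition}\label{stat}
A field as in Part 1 of Theorem \ref{main} has the law of level $0$ of an adapted solution satisfying Condition \ref{C4}. The same is true, up to a scalar factor, for a field as in Part 2, with a projectively adapted solution.
\end{proposition}

\begin{proof}
(1) We first construct the solution. In Part 1, take the two-sided stationary Markov chain $Z_n=\mathbf A_nZ_{n+1}$, $n\in\Z$, running towards decreasing $n$. In Part 2, take the stationary chain $[Z_n]=[\mathbf A_nZ_{n+1}]$ and choose representatives with $Z_n=\mathbf A_nZ_{n+1}$. Then $Z(n,x)=Z_n(x)$ is an adapted, respectively projectively adapted, solution. The increments of $u$ are stationary under $\Z^{1+d}$.

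The increment $u(0)-u(e_i)$ is integrable. In Part 2 this follows from \eqref{eq}. In Part 1 it is at least $\log A_i(0)$, and its ergodic averages $(u(0)-u(ne_i))/n$ tend to $0$ in probability because $u$ is stationary. By the ergodic theorem its mean is $0$.

(2) We next show that $u$ is asymptotically linear. For $\alpha\in\N^D$, the ratio $(u(n\alpha)-u(0))/n$ converges a.s.\ and in $L^1$. The limit is invariant under the shift by each $s_i$, since $(u(n\alpha+e_i)-u(n\alpha))/n\to0$ in probability. So it is the conditional expectation of $u(\alpha)-u(0)$ given the events invariant under all these shifts. It therefore has the form $\langle h,\alpha\rangle$ for a random vector $h$.

Let $0<\varepsilon<1/D$ and $b=\lfloor\varepsilon N\rfloor$. Each $v$ with $|v|\le2N$ satisfies $v^-\le v\le v^+$ for some $v^\pm\in b\N^D$ with $v^+-v^-=(b,\dots,b)$. The vectors $v^\pm/b$ lie in a fixed finite set, so $u(v^\pm)-u(0)=\langle h,v^\pm\rangle+o(N)$ uniformly. Almost surely $\cE_{2N}$ holds for all large $N$, and then \eqref{var} gives
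\[
u(v^+)-C\varepsilon N-o(N)\le u(v)\le u(v^-)+C\varepsilon N+o(N).
\]
As $\varepsilon$ is arbitrary, $u(v)-u(0)=\langle h,v\rangle+o(N)$ uniformly for $|v|\le2N$. Thus $\Delta_N(0,a)\to0$ when $a\ge|h|$. Other sites $o$ are covered by stationarity.
\end{proof}

\section{Regularity of solutions and disjoint paths}\label{s3}

Fix a solution $Z$ and $a\ge1$, and write $\Delta_N=\Delta_N(0,a)$.

\subsection{Regularity at small scales}

The bound $\Delta_N\le\delta$ allows $u$ to have jumps of size $\delta N$ near level $N$. We show that at lower levels the jumps are only of size $O(\rho)$. Confining paths by combining concentration with the shape of the free energy goes back to Newman \cite{Newman}. Here \eqref{steep} takes the place of curvature.

\begin{proposition}\label{reg}
There are constants $\delta>0$, $\theta\in(0,1/3]$ and $a_1\ge1$, depending on $a$, such that for large $N$, on the event $\Omega_N=\cE_N\cap\{\Delta_N\le\delta\}$, the following hold for $v,v',\alpha\in\N^D$:
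\begin{align}
|u(v)-u(v')|&\le a_1(|v-v'|+\rho)&&\text{if }|v|,|v'|\le N/2,\label{R1}\\
\Psi(v,\alpha)&\le-\theta|\alpha|+a_1\rho&&\text{if }|v|+|\alpha|\le N/4\text{ and }\alpha_2\le\theta|\alpha|.\label{R2}
\end{align}
\end{proposition}

\begin{proof}
We work on $\cE_N$. Call $v$ \emph{$(a,b,n)$-good} if $|v|+2n\le2N$ and
\[
u(v+\alpha)-u(v+\alpha+te_i)\le at+b\qquad\text{for all }|\alpha|=n,\ 0\le t\le n,\ 1\le i\le D.
\]
Put $\theta_a=e^{-a-C_0-3}/3$.

(1) We first prove that if $v$ is $(a,b,n)$-good, $\theta_an\ge1$, $|\alpha|=n$ and $\alpha_i\le\theta_an$ for some $i$, then
\begin{equation}\label{edge}
\Psi(v,\alpha)\le b-3\theta_an+2n^{3/4}+\rho .
\end{equation}
Take $t=\lceil\theta_an\rceil$, so that $\alpha_i+t\le3\theta_an$. By \eqref{steep} and goodness,
\[
\Psi(v,\alpha+te_i)-\Psi(v,\alpha)\ge(a+3)t-at-b=3t-b.
\]
By \eqref{var}, $\Psi(v,\alpha+te_i)\le2n^{3/4}+\rho$. This gives \eqref{edge}.

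(2) We next improve the error $b$. Suppose that $v$ is $(a,b,n)$-good, with $b\ge\rho$ and $2b\le\theta_an\le8b$. For large $N$, the right side of \eqref{edge} is then less than $-n^{3/4}-2\rho$. So a vector $\alpha$ attaining the maximum in \eqref{var} has all its coordinates larger than $\theta_an$. For $0\le t\le b$, the Lipschitz property of $g$ and \eqref{var} give
\begin{align}
u(v)-u(v+te_i)&=\Psi(v+te_i,\alpha-te_i)-\Psi(v,\alpha)+g(\alpha)-g(\alpha-te_i)\notag\\
&\le Ct+b',\qquad\text{where } b':=2(8b/\theta_a)^{3/4}+3\rho\le4b.\label{improve}
\end{align}

(3) We then iterate. Let $\delta=\theta_a/8$ and $b=\delta N$. On $\Omega_N$, Step (2) applies to every $v$ with $|v|\le3N/4$, with $n=N-|v|$. Cut a segment of length $t$ into at most $1+2t/b$ pieces of length at most $b$. By \eqref{improve}, there is a constant $a'\ge1$ such that
\[
u(v)-u(v+te_i)\le a't+b'\qquad\text{whenever }|v|+t\le3N/4.
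\]
Hence, with $n'=\lceil2b'/\theta_{a'}\rceil$, every $v$ with $|v|+2n'\le3N/4$ is $(a',b',n')$-good, and the argument can be repeated. Each further round loses $O(N^{3/4})$ levels. After $j$ rounds the additive error is $O(N^{(3/4)^j}+\rho)$. Since $(3/4)^{17}<0.01$, seventeen rounds give a constant $\bar a$ such that
\[
u(v)-u(v+te_i)\le\bar at+C\rho\qquad\text{whenever }|v|+t\le N/2.
\]
By \eqref{var} we also have $u(v+te_i)-u(v)\le Ct+\rho$. Joining $v$ to $v'$ through their coordinatewise minimum proves \eqref{R1}.

Finally, put $\theta=\theta_{\bar a}$. In the situation of \eqref{R2}, $v$ is $(\bar a,C\rho,|\alpha|)$-good. So \eqref{R2} follows from \eqref{edge} if $\theta|\alpha|\ge1$, and from \eqref{var} otherwise, after increasing $a_1$.
\end{proof}

\subsection{A determinant of partition functions}

By Condition \ref{C2}, some linear form $\vartheta$ on $\R^{1+d}$ vanishes at $s_1,s_2$ and is positive at the other steps. We call the cosets of $\mathbb H=\Z s_1+\Z s_2$ \emph{planes}. A path which leaves a plane increases $\vartheta$ and never returns to it. From now on $(n,j)$ denotes $ne_1+je_2$, or the corresponding site of $\mathbb H$, and $j$ is called its \emph{row}. For $v,w\in\mathbb H$ we have $P(v,w)=P_{w-v}(v)$ if $w-v\in\N^2$, and $P(v,w)=0$ otherwise.

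Fix $k\ge1$ and let $\Lambda_k=\{x_0,\dots,x_{k-1}\}$, where $x_i=(k-1-i,i)$.

\begin{lemma}\label{det}
Let $c>0$ and $\alpha=(n,j)$ with $cN\le n,j\le N/2$. For large $N$, on $\cE_N$,
\[
\det\big(P(x,x'+\alpha)\big)_{x,x'\in\Lambda_k}\ge\exp\big(kg(\alpha)-CN^{0.8}\big).
\]
\end{lemma}

\begin{proof}
Vertex-disjoint paths in $\mathbb H$ keep their order. By the Lindstr\"om--Gessel--Viennot formula \cite{Lind,GV}, the determinant is thus the total weight of the systems of vertex-disjoint paths from $x_i$ to $x_i+\alpha$, $0\le i<k$. We exhibit enough of them.

Let $b=\lceil N^{0.8}\rceil$, $\alpha'=\alpha-(k-1)b(1,1)$ and $K=\lceil2|\alpha'|/b\rceil$. Write $\alpha'=\beta_1+\dots+\beta_K$ with $\beta_l\in\N^2$ and $\beta_l=\alpha'/K+O(1)$, so that $|\beta_l|\le b$. Path $i$ has three stages:
\begin{itemize}
\item $(k-1-i)b$ steps $e_1$, followed by $ib$ steps $e_2$;
\item arbitrary pieces with the successive increments $\beta_1,\dots,\beta_K$;
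\item $ib$ steps $e_1$, followed by $(k-1-i)b$ steps $e_2$.
\end{itemize}
At each time of the first and last stages, the row of path $i$ is strictly increasing in $i$. In the middle stage, consecutive paths start each piece $b+1$ rows apart, and the piece has length at most $b$. So all these systems are disjoint.

On $\cE_N$, the straight parts have weight at least $e^{-Cb}$. The sum over piece $l$ is at least $\exp(g(\alpha')/K-Cb^{3/4})$. Since $g(\alpha')=g(\alpha)+O(b)$ and $Kb^{3/4}=O(N^{0.8})$, the lemma follows.
\end{proof}

\section{Absence of resonance along a row}\label{s4}

Let $\phi$ be the characteristic function of $A$. For $w\in\R^D$ put
\[
\zeta(w)=\big(1-|\phi(w)|^2\big)^{1/2}=2^{-1/2}\big\|1-e^{i\langle w,A-A'\rangle}\big\|_{L^2}.
\]
The second expression shows that $\zeta$ is even and subadditive. For discrete weights, $\zeta$ may vanish at arbitrarily large arguments. The next lemma shows that the randomness in one row keeps us away from these zeros often enough.

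Put $\lambda=\E\log A_1$ and fix constants $\theta,K>0$. Consider deterministic data consisting of $\sigma\in\R$, $X_{m+1}>0$, and $b_{t,i}>0$ for $1\le t\le m$, $2\le i\le D$. Call the data \emph{admissible} if there are real numbers $f_1,\dots,f_{m+1}$ such that
\begin{gather}
|\log b_{t,i}-f_t|\le K\rho,\qquad|\log X_{m+1}-f_{m+1}|\le K\rho,\qquad \omega/2\le\log|\sigma|+f_1\le2\omega,\label{ad1}\\
-K(t'-t+\rho)\le f_{t'}-f_t+\lambda(t'-t)\le-\theta(t'-t)+K\rho\qquad(t\le t').\label{ad2}
\end{gather}
With independent copies $A^{(1)},A^{(2)},\dots$ of $A$, define
\begin{equation}\label{rec}
X_t=A_1^{(t)}X_{t+1}+\sum_{i\ge2}A_i^{(t)}b_{t,i},\qquad t=m,\dots,1.
\end{equation}

\begin{lemma}\label{row}
For large $N$, all admissible data and all $w\in\R^D$,
\[
\E\big[\zeta(\sigma X_1e_1+w)^2\big]\ge c\rho^{-3/2}.
\]
\end{lemma}

\begin{proof}
We use the following consequence of the lattice and non-lattice local limit theorems \cite{GK,Stone}. If $\Sigma_n$ is a sum of $n$ independent copies of the nondegenerate centred variable $\log A_1-\lambda$, then there is $C_1$ such that
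\begin{equation}\label{llt}
\P\big[\Sigma_n\in[x,x+C_1]\big]\ge c/\sqrt n\qquad\text{for large $n$ and }|x|\le\sqrt n.
\end{equation}
Since $A_1$ is nonconstant, $\zeta(xe_1)>0$ for small $x\ne0$. So there is an interval $I$ of length $C_1$ such that $\zeta(xe_1)\ge c$ whenever $\log|x|\in I$.

(1) We first locate a suitable index. Put
\[
S_t=\log|\sigma|+f_t+\sum_{j<t}\log A_1^{(j)},\qquad\tau=\inf\{t:S_t\le\rho^3\}.
\]
We have $S_1>\rho^3$, while $S_{\lfloor m/2\rfloor}$ has mean at most $-\theta m/4$ and variance $O(m)$. With probability tending to one, $|\log A_1^{(j)}|\le\rho$ for all $j\le m$, and then all increments of $S$ are $O(\rho)$. Hence the event $\{\tau\le m/2,\ S_\tau\ge\rho^3/2\}$ has probability at least $1/2$.

On this event we condition on $\tau$ and $(A^{(j)})_{j<\tau}$. The remaining vectors are still i.i.d. Let $\tau'$ be the first $t>\tau$ such that $S_\tau+f_t-f_\tau+\lambda(t-\tau)\le0$. Under the conditioning $\tau'$ is deterministic, and by \eqref{ad2},
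\begin{equation}\label{tau}
c\rho^3\le\tau'-\tau\le C\rho^3,\qquad\tau'<m,\qquad S_{\tau'}=\sum_{\tau\le j<\tau'}(\log A_1^{(j)}-\lambda)+O(\rho),
\end{equation}
where the term $O(\rho)$ is also deterministic.

(2) We next resample one vector. Let $X_1'$ be obtained from $X_1$ by replacing $A^{(\tau')}$ with an independent copy $A'$. Then
\[
|\sigma(X_1-X_1')|=e^{S_{\tau'}-f_{\tau'}}|\Xi|,\qquad
\Xi=(A_1^{(\tau')}-A_1')X_{\tau'+1}+\sum_{i\ge2}(A_i^{(\tau')}-A_i')b_{\tau',i}.
\]
By \eqref{ad1}--\eqref{rec},
\[
A_2^{(\tau'+1)}e^{-C\rho}\le e^{-f_{\tau'}}X_{\tau'+1}\le e^{C\rho}\sum_{t>\tau'}(1+|A^{(t)}|)\prod_{\tau'<j<t}\big(A_1^{(j)}e^{-\lambda-\theta}\big).
\]
The series converges a.s.\ by the law of large numbers, and its law does not depend on $N$ or on the data. So $\log X_{\tau'+1}=f_{\tau'}+O(\rho)$ with probability at least $1/2$. Independently of this, Condition \ref{C3} shows that with probability at least $c$,
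\[
A_1^{(\tau')}-A_1'\ge c,\qquad A_i^{(\tau')}\ge A_i'\ \text{ for all }i,\qquad|A^{(\tau')}|\le C.
\]
Therefore $\log|\Xi|=f_{\tau'}+O(\rho)$ with probability at least $c$.

(3) The variable $\Xi$ is independent of the sum in \eqref{tau}, and $\rho=o(\sqrt{\tau'-\tau})$. By \eqref{llt}, we have $\log|\sigma(X_1-X_1')|\in I$ with conditional probability at least $c\rho^{-3/2}$. Moreover
\[
\zeta(\sigma(X_1-X_1')e_1)^2\le2\zeta(\sigma X_1e_1+w)^2+2\zeta(\sigma X_1'e_1+w)^2,
\]
and $X_1,X_1'$ have the same conditional law. Taking expectations finishes the proof.
\end{proof}

\section{Absolute continuity: proofs of theorems}\label{s5}

\subsection{The estimate at one scale}

Let $Z$ be an adapted or projectively adapted solution. In the projective case, whenever we work with a given $N$ we divide $Z$ by $Z(Ne_1)$. This changes no ratio, and in both cases the values of $Z$ at level $N$ are now $\cF_N$-measurable. Let $\cG_N$ be generated by $\cF_N$ and the weights outside $\mathbb H$.

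Let $T:\R^{\Lambda_k}\to\R^q$ be a linear surjection. Let $F$ be a random vector in $\R^q$ such that
\begin{equation}\label{F}
F-T(u|_{\Lambda_k})\quad\text{is $\cG_N$-measurable for all large }N.
\end{equation}
Choose a real Schwartz function $\kappa$ on $\R^q$ whose Fourier transform is compactly supported and equal to $1$ near the origin. Put
\[
\kappa_L(z)=e^{qL}\kappa(e^Lz),\qquad\psi_L=\kappa_{L+1}-\kappa_L.
\]
The Fourier transform of $\psi_L$ is uniformly bounded and supported in $\{ce^L\le|\mathbf t|\le Ce^L\}$. We keep the constants $a,\delta,\theta,a_1$ of Proposition \ref{reg}.

\begin{proposition}\label{scale}
There is $c_1>0$ such that the following holds for large $N$ and $\theta N/32\le L\le\theta N/16$. Let $H$ be a $[0,1]$-valued function of $(u(v)-u(0))_{v\in\N^D,\,|v|\le c_1N}$ which is $N$-Lipschitz for the supremum norm. Then
\begin{equation}\label{LP}
\E\Big[\one_{\{\Delta_N\le\delta\}}\int_{\R^q}\big|\E[H\psi_L(z-F)\mid\cG_N]\big|\,dz\Big]\le N^{-2}.
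\end{equation}
\end{proposition}

\begin{proof}
Let $Q_v$ be the polymer measure on paths from $v$ to level $N$. It gives a path ending at $w$ its weight multiplied by $Z(w)/Z(v)$. This is a Markov chain, and it visits a site $w$ with probability
\[
Q_v(w)=P(v,w)Z(w)/Z(v).
\]

(1) We first choose the sites, using only $\cF_N$. Put
\[
\bar u(v)=\max_{|\alpha|=N-|v|}\big(g(\alpha)+u(v+\alpha)\big),\qquad\Phi(v)=g(v)+\bar u(v)-\bar u(0).
\]
Then $\Phi$ is $\cF_N$-measurable. By \eqref{var}, $\Phi(v)=\Psi(0,v)+O(N^{3/4})$ on $\cE_N$. Let
\[
a_2=a_1+\max_{\alpha\in\R_+^D,\,|\alpha|=1}|g(\alpha)|,\qquad n_0=\lfloor L/(4a_2)\rfloor,\qquad n_1=\lfloor N/8\rfloor,\qquad c_1=\theta/(300a_2),
\]
so that $c_1N\le n_0/2$. Fix $\varepsilon\in(0,\theta/4]$ with
\begin{equation}\label{eps}
\log\frac1{4\varepsilon}\ge C_0+a_1+1+\frac{a_2}\theta .
\end{equation}
Let $j$ run over the multiples of $J$ in $[\varepsilon n_0/2,\varepsilon n_0]$. There are at least $cN^{0.07}$ of them. Put $z_j=(n(j),j)$, where $n(j)$ is the least $n\in[n_0,n_1]$ with $\Phi(n,j)\le-L+\omega$, or $n_1$ if there is none.

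On $\Omega_N$ we have $\Phi(n_0,j)\ge-L/2-o(N)$ by \eqref{R1}, and $\Phi(n_1,j)\le-2L+o(N)$ by \eqref{R2}. Consecutive values of $\Phi(\cdot,j)$ differ by $O(N^{3/4})$. Hence $\Phi(z_j)=-L+\omega+O(N^{3/4})$ on $\Omega_N$.

Define
\[
Y_j=\{z_j+i(e_2-e_1):0\le i<\ell\},\qquad I_y=\{y+te_1:1\le t\le m\},\qquad R_j=Y_j\cup\bigcup_{y\in Y_j}I_y,
\]
and let $Y=\bigcup_jY_j$ and $R=\bigcup_jR_j$. The sites of $Y$ lie in distinct rows. The set $R_j$ is contained in $U_j=\{w\in\mathbb H:|w-z_j|\le2m\}$. Sites of $U_j$ have first coordinate at least $3n_0/4$, row in $[\varepsilon n_0/4,2\varepsilon n_0]$, and level at most $N/4$. Given $\cF_N$, all these sets are fixed and the weights below level $N$ are i.i.d.

(2) We next prove that, on $\Omega_N$,
\begin{align}
\log Q_x(w)&=-L+\omega+O(|w-z_j|+N^{3/4})&&(x\in\Lambda_k,\ w\in U_j),\label{Q1}\\
Q_w(w')&\le e^{-cJ}&&(w\in U_j,\ w'\in U_{j'},\ j\ne j'),\label{Q2}\\
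Q_v(y)&\le e^{-cN}&&(v\in\N^D,\ |v|\le n_0/2,\ y\in Y).\label{Q3}
\end{align}
By Step (1), \eqref{R1} and the Lipschitz property of $g$, the right side of \eqref{Q1} is an estimate for $\Psi(0,w)$. On $\Omega_N$ we also have $\log Q_x(w)=\Psi(0,w)+O(N^{3/4})$. This proves \eqref{Q1}.

In \eqref{Q2}, the probability is zero unless $w'-w=(n,n')$ with $n\ge0$ and $n'\ge J/2$. In that case we use superadditivity from $w$ to $w+ne_1$, and \eqref{steep} from $w+ne_1$ to $w'$. Together with \eqref{R1} and \eqref{eps}, this gives
\[
\Psi(0,w')-\Psi(0,w)\ge-a_2n+n'(1+a_2/\theta)-a_1\rho .
\]
The left side is $O(m)=o(n')$, so $n'\le\theta n$. Now \eqref{R2} and the definition of $\cE_N$ give \eqref{Q2}.

In \eqref{Q3}, the probability is zero unless $v\in\mathbb H$ and $\alpha=y-v\in\N^2$. Then $|\alpha|\ge n_0/2$ and $\alpha_2\le2\varepsilon n_0\le\theta|\alpha|$, so \eqref{R2} applies again.

(3) We then linearize in the weights at $Y$. Put
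\[
Z^\circ(v)=Z(v)\,Q_v[\text{the path avoids }Y],\qquad Z^*(v)=Z(v)\,Q_v[\text{the path avoids }R].
\]
Written as sums over paths to level $N$, these involve no weights at $Y$, respectively at $R$. They are positive for $|v|\le n_0/2$, since the path using only $s_2$ avoids $R$. Let $P^*(x,y)$ be the weight of the paths from $x$ to $y$ which meet $R$ only at $y$. For $y\in Y$ define
\[
\gamma(y)=\Big(\frac{P^*(x,y)}{Z^*(x)}\Big)_{x\in\Lambda_k},\qquad V(y)=\big(Z^\circ(y+e_i)\big)_{1\le i\le D}.
\]
The paths from $x$ which first meet $R$ at $y$ and do not visit $Y$ again contribute exactly $P^*(x,y)\langle A(y),V(y)\rangle$ to $Z(x)$. Every path which visits $Y$ and is not of this kind for any $y$ visits two different sets $R_j$, because $Y_j$ is the lowest level of $R_j$.

On $\Omega_N$, by \eqref{Q1} and \eqref{Q2}, the $Q_x$-probability of visiting $R$ is at most $e^{-L+Cm}$. That of visiting two different sets $R_j$ is at most $e^{-L-cJ}$. Since $m=o(J)$ and $J=o(L)$, we obtain for $x\in\Lambda_k$ and $y\in Y$
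\begin{align}
u(x)&=\log Z^\circ(x)+\sum_{y'\in Y}\gamma_x(y')\langle A(y'),V(y')\rangle+O(e^{-L-cJ}),\label{lin}\\
\gamma_x(y)Z(y)&=Q_x(y)+O(e^{-L-cJ}).\label{gam}
\end{align}

Let $\cG\supset\cG_N$ be generated by $\cF_N$ and the weights outside $Y$. Let $\nu$ be the conditional law, given $\cG$, of
\[
G=\sum_{y\in Y}\langle A(y),V(y)\rangle\,T\gamma(y).
\]
Given $\cG$, this is a sum of independent terms. Hence
\begin{equation}\label{cf}
|\hat\nu(\mathbf t)|^2=\prod_{y\in Y}\big(1-\zeta(\sigma_yV(y))^2\big),\qquad\text{where }\sigma_y=\langle T^{\mathsf T}\mathbf t,\gamma(y)\rangle .
\end{equation}
Since $\langle A(y),V(y)\rangle\le Z(y)$, the estimates \eqref{Q1} and \eqref{gam} also give $|G|\le e^{-L+m}$ on $\Omega_N$.

(4) We now prove that
\begin{equation}\label{decay}
\E\big[\one_{\Omega_N}|\hat\nu(\mathbf t)|^2\big]\le\exp(-N^{0.95})\qquad\text{for }ce^L\le|\mathbf t|\le Ce^L.
\end{equation}
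In each $Y_j$ take $\lfloor\ell/k\rfloor$ disjoint groups of $k$ consecutive sites. Each group is a translate of $\Lambda_k$. Consider the $k\times k$ matrix $(Q_x(y))$, with $x\in\Lambda_k$ and $y$ in a given group. On $\Omega_N$ its entries are $e^{-L+\omega+O(\ell)}$ by \eqref{Q1}. Its determinant is $\det(P(x,y))\prod_yZ(y)/\prod_xZ(x)$, which is at least $e^{k(-L+\omega)-C\ell}$ by Lemma \ref{det} and the estimate of $\Psi(0,\cdot)$ in Step (2). So all its singular values are $e^{-L+\omega+O(\ell)}$. By \eqref{gam}, the same holds for the matrix $(\gamma_x(y)Z(y))$. As $T^{\mathsf T}$ is injective, each group contains a site $y$ with
\begin{equation}\label{active}
\log|\sigma_y|+u(y)=\omega+O(\ell).
\end{equation}
Thus, on $\Omega_N$, at least $cN^{0.97}$ sites of $Y$ satisfy \eqref{active}.

We reveal the segments $I_y$ in decreasing order of rows. Let $\mathcal H_y$ be generated by $\cF_N$, the weights outside $R$, and the weights on the segments $I_{y'}$ lying in rows above $y$. All the $\sigma_{y'}$ are $\mathcal H_y$-measurable. Since a path never moves to a lower row, so are $V(y')$ for $y'$ above $y$, the coordinates $V_i(y)$ for $i\ge2$, and the numbers
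\[
b_{t,i}=Z^\circ(y+te_1+e_i)\quad(1\le t\le m,\ i\ge2),\qquad X_{m+1}=Z^\circ(y+(m+1)e_1).
\]
The weights on $I_y$ are i.i.d.\ given $\mathcal H_y$, and $V_1(y)$ is the variable $X_1$ which they produce through \eqref{rec}. By Lemma \ref{row},
\[
\eta_y:=\E\big[\zeta(\sigma_yV(y))^2\mid\mathcal H_y\big]\ge c\rho^{-3/2}
\]
whenever the $\mathcal H_y$-measurable data $(\sigma_y,X_{m+1},(b_{t,i}))$ are admissible.

On $\Omega_N$ these data are admissible, with a fixed $K$, for every $y$ satisfying \eqref{active}. Indeed, let $y\in Y_j$. Each site at which $Z^\circ$ is evaluated in the data either lies outside $\mathbb H$, or lies in $U_j$ at a higher level than $Y_j$. By \eqref{Q2}, we have $Z/2\le Z^\circ\le Z$ at these sites. Taking $f_t=u(y+te_1)$, we then get \eqref{ad1} and \eqref{ad2} from \eqref{R1}, \eqref{R2}, \eqref{active} and $g(e_1)=\lambda$. It does not matter that $f$ is not $\mathcal H_y$-measurable, since admissibility only requires that some $f$ exist. Consequently
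\[
\sum_{y\in Y}\eta_y\ge cN^{0.97-0.015}\ge N^{0.95}\qquad\text{on }\Omega_N.
\]
On the other hand, $(1-\eta)e^\eta\le1$, so successive conditioning gives
\[
\E\prod_{y\in Y}\big(1-\zeta(\sigma_yV(y))^2\big)e^{\eta_y}\le1.
\]
With \eqref{cf}, this proves \eqref{decay}.

(5) We finally pass to the $L^1$ norm. By \eqref{decay} and Plancherel's theorem,
\[
\E\big[\one_{\Omega_N}\|\nu*\psi_L\|_2^2\big]\le C\exp(qL-N^{0.95}).
\]
Applying the Cauchy--Schwarz inequality on the ball $\{|z|\le2e^{-L+m}\}$, we have
\[
\|\nu*\psi_L\|_1\le Ce^{q(m-L)/2}\|\nu*\psi_L\|_2+C\nu(|z|>e^{-L+m})+\int_{|z|>e^m}|\psi_0(z)|\,dz.
\]
The event $\{\Delta_N\le\delta\}$ belongs to $\cG$, and $|G|\le e^{-L+m}$ on $\Omega_N$. So the expectation of the middle term on $\{\Delta_N\le\delta\}$ is at most $C\P[\cE_N^c]$. Since $m=o(N^{0.95})$ and $\|\nu*\psi_L\|_1\le C$ always, we conclude that
\begin{equation}\label{L1}
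\E\big[\one_{\{\Delta_N\le\delta\}}\|\nu*\psi_L\|_1\big]=O(N^{-3}).
\end{equation}

Define $H^\circ$ like $H$, with $\log Z^\circ$ in place of $u$, and put $F^\circ=F-T((u-\log Z^\circ)|_{\Lambda_k})$. Both are $\cG$-measurable, by \eqref{F}. On $\Omega_N$ we have $|H-H^\circ|\le e^{-cN}$ by \eqref{Q3}, and $|F-F^\circ-G|\le e^{-L-cJ}$ by \eqref{lin}. Also $\|\nabla\psi_L\|_1\le Ce^L$. Replacing $H\psi_L(z-F)$ by $H^\circ\psi_L(z-F^\circ-G)$ therefore changes the left side of \eqref{LP} by $O(e^{-cJ}+\P[\cE_N^c])$. The conditional expectation of the new expression given $\cG$ is $H^\circ(\nu*\psi_L)(z-F^\circ)$. Hence \eqref{LP} follows from \eqref{L1}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

By Proposition \ref{stat}, Theorem \ref{main} is a consequence of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{general}]
(1) We first reduce to one plane. Split $\Lambda$ into its nonempty intersections $\Lambda^1,\dots,\Lambda^n$ with planes, numbered so that $\vartheta$ is nondecreasing. In the adapted case put $F_j=u|_{\Lambda^j}$. In the projective case we may assume $v_0\in\Lambda^n$, since a change of $v_0$ acts on the logarithms of the ratios by a linear bijection. We then put $F_j=(u(v)-u(v_0))_{v\in\Lambda^j\setminus\{v_0\}}$, omitting $F_n$ if it has no coordinates.

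Fix $j$, and let $F=F_j$ and $\Theta=(F_{j+1},\dots,F_n)$. By downward induction on $j$, it suffices to prove that
\begin{equation}\label{goal}
\text{law}(\Theta,F)\ll\text{law}(\Theta)\otimes\text{Lebesgue}.
\end{equation}
After a translation, $\Lambda^j\subset\Lambda_k$ for some $k$. No path from $\Lambda^{j+1}\cup\dots\cup\Lambda^n$ meets $\mathbb H$. So for large $N$, the values of $u$ on this set are $\cG_N$-measurable, and so is $\Theta$. It follows that \eqref{F} holds. The map $T$ is a coordinate projection, except in the projective case with $j=n$, where it takes differences with the coordinate $v_0$.

(2) We next sum over scales. Condition \ref{C4} comes with no rate, so $\P[\Delta_N>\delta]$ need not be summable, and we use cutoffs instead. Fix integers $a,i_0\ge1$. Let $N_i=2^i$, choose an integer $r\ge1$ with $2^{1-r}\le c_1$, and put
\[
\chi_i=\min\big\{1,(2-2\Delta_{N_i}/\delta)_+\big\},\qquad\Pi_i=\chi_{i_0}\cdots\chi_i,\qquad H_i=\Pi_{i-r}\,\chi_i .
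\]
The sequence $\Pi_i$ decreases to a limit $\Pi_\infty$, and $\Pi_i\le H_i\le\Pi_{i-r}$. Hence $H_i\to\Pi_\infty$, and
\begin{equation}\label{tel}
\sum_i|H_{i+1}-H_i|\le\sum_i(\Pi_{i-r}-\Pi_{i+1})\le r+1.
\end{equation}

For a bounded random variable $H$, regard $f_L^H(z)=\E[H\kappa_L(z-F)\mid\Theta]$ as an element of $L^1(\P\otimes dz)$. Clearly
\begin{equation}\label{cont}
\|f_L^H-f_L^{H'}\|\le\|\kappa\|_1\,\E|H-H'|.
\end{equation}
Each large integer $L$ lies in $[\theta N_i/32,\theta N_i/16)$ for exactly one $i=i(L)$. The factor $\Pi_{i-r}$ is an $(8/\delta)$-Lipschitz function of $(u(v)-u(0))_{|v|\le c_1N_i}$. The factor $\chi_i$ is $\cF_{N_i}$-measurable and vanishes when $\Delta_{N_i}>\delta$. So Proposition \ref{scale} gives
\[
\|f_{L+1}^{H_i}-f_L^{H_i}\|\le N_i^{-2},\qquad i=i(L).
\]
These bounds are summable in $L$. Together with \eqref{tel} and \eqref{cont}, they show that $f_L^{H_{i(L)}}$ converges in $L^1(\P\otimes dz)$ to some $f$.

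For bounded measurable $\varphi_1$ and bounded continuous $\varphi_2$, letting $L\to\infty$ yields
\[
\E\big[\Pi_\infty\varphi_1(\Theta)\varphi_2(F)\big]=\E\Big[\varphi_1(\Theta)\int\varphi_2(z)f(z)\,dz\Big].
\]
Thus $\P[(\Theta,F)\in E,\ \Pi_\infty=1]=0$ for every null set $E$ of the right side of \eqref{goal}. By Condition \ref{C4}, the events $\{\Pi_\infty=1\}$, for the countably many choices of $(a,i_0)$, cover a set of probability one. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $W(v)$ be the martingale limit started from the site $v$. Then $Z(v)=\xi(v)W(v)$ solves \eqref{eq}, and each of its levels is a translation invariant fixed point. We have $W(v)=\sum_ip_iZ(v+s_i)$. For distinct sites $v$ these linear forms in $Z$ are linearly independent, because their supports have distinct lexicographic maxima. The image of an absolutely continuous law under a linear surjection is absolutely continuous, so Theorem \ref{main} gives the claim.

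(2) Each level of $Z=e^u$ is a translation invariant integrable projective fixed point. This gives the assertions for sites of one level. If the level of $v$ is lower than that of $w$, then
\[
e^{B(v,w)}=\sum_yP(v,y)\,Z(y)/Z(w),
\]
where $y$ runs over the level of $w$. The coefficients $P(v,y)$ are independent of the ratios, and at least two of them are positive. Given the coefficients, this is a nonconstant affine function of a vector with a density. Hence $B(v,w)=-B(w,v)$ has a density.
\end{proof}

\section{Appendix}

Rates of convergence for the free energy are well known under various assumptions \cite{Alex,AZ}. So is its steepness at the boundary in the planar case \cite{Martin,JR}. We prove the versions used above.

\begin{proof}[Proof of Lemma \ref{free}]
Put $M(\alpha)=\E\log P_\alpha(0)$. Concatenating paths shows that $M$ is superadditive. In particular $M(\alpha)\ge-C|\alpha|$.

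(1) We first prove concentration. Let $|\alpha|=n$. Resampling one level changes $\log P_\alpha(0)$ by at most twice the maximum of $|\log A_i|$ over the old and new weights at the reachable sites of that level. There are at most $(n+1)^D$ such sites, so by Condition \ref{C1} this maximum has $L^p$ norm $O(n^{0.04})$ for each $p$. Burkholder's inequality, applied to the martingale which reveals the levels one at a time, gives
\begin{equation}\label{conc}
\|\log P_\alpha(0)-M(\alpha)\|_p\le C_p|\alpha|^{0.54},\qquad p\ge2.
\end{equation}

(2) We next construct $g$. For $b$ a power of $2$ and $\alpha\in\R_+^D$, put
\[
g_b(\alpha)=\max\Big\{\sum_{|\beta|=b}c_\beta M(\beta):\ c_\beta\ge0,\ \sum_{|\beta|=b}c_\beta\beta=\alpha\Big\},
\]
where $\beta\in\N^D$. This function is concave, homogeneous, piecewise linear and continuous. Superadditivity gives $g_b\le g_{2b}$.

If $|\alpha|=2b$, then $P_\alpha(0)=\sum_{|\beta|=b,\,\beta\le\alpha}P_\beta(0)P_{\alpha-\beta}(\beta)$. The number of terms is polynomial in $b$, so \eqref{conc} with large $p$ gives $M(\alpha)\le g_b(\alpha)+Cb^{0.55}$. Hence $g_{2b}(\alpha)\le g_b(\alpha)+Cb^{-0.45}|\alpha|$ for all $\alpha\in\R^D_+$. Therefore $g_b$ converges locally uniformly to a continuous, concave, homogeneous function $g$, and
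\[
0\le g(\alpha)-g_b(\alpha)\le Cb^{-0.45}|\alpha|.
\]

Let $\alpha\in\N^D\setminus\{0\}$. The maximum defining $g_b(\alpha)$ is attained with at most $D$ nonzero coefficients. Rounding these down and using superadditivity gives $M(\alpha)\ge g_b(\alpha)-Cb$; we take $b$ of order $|\alpha|^{0.7}$. For the opposite bound, let $b$ be large, let $n=\lfloor b/|\alpha|\rfloor$, and choose $\beta\in\N^D$ with $|n\alpha+\beta|=b$. Then $nM(\alpha)+M(\beta)\le g(n\alpha+\beta)$; we divide by $n$ and let $b\to\infty$. Altogether,
\begin{equation}\label{rate}
g(\alpha)-C|\alpha|^{0.7}\le M(\alpha)\le g(\alpha).
\end{equation}
In particular $g(\alpha)=\lim_nM(n\alpha)/n$, and $g(e_i)=\E\log A_i$.

(3) We then prove Part 2. For large $N$ and all $n\ge0$, we have $Cn^{0.7}\le(n^{3/4}+\rho)/2$ and $n^{0.54}\le\rho^{-1/4}(n^{3/4}+\rho)$. By \eqref{conc} and \eqref{rate}, each inequality defining $\cE_N$ fails with probability $O(\rho^{-p/4})$. There are polynomially many of them in $N$, and $p$ is arbitrary.

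(4) We finally prove \eqref{steep}. Let $|\alpha|=n$. For $0\le j\le n$, let $P^{(j)}$ be the part of $P_{\alpha+e_i}(0)$ coming from paths which leave level $j$ by the step $s_i$. Then
\[
(\alpha_i+1)P_{\alpha+e_i}(0)=\sum_{j=0}^nP^{(j)}.
\]
If the weights of level $j$ are replaced by $1$, then $P^{(j)}$ has the law of $P_\alpha(0)$, as one sees by translating the higher levels by $-s_i$. Jensen's inequality, applied conditionally on the other levels, gives $\E\log P^{(j)}\ge M(\alpha)+\E\log A_i$. By the arithmetic--geometric mean inequality,
\[
M(\alpha+e_i)\ge M(\alpha)+\log\frac{|\alpha|+1}{\alpha_i+1}-C_0,\qquad C_0=\max_i|\E\log A_i|.
\]
Applying this $t$ times gives \eqref{steep} with $M$ in place of $g$. Now replace $(\alpha,t)$ by $(n\alpha,nt)$, divide by $n$, and let $n\to\infty$.
\end{proof}

\end{document}
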